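# A short proof that laminar thin trees need no loss in cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blauth and Zenklusen proved that a point of the spanning tree polytope can be rounded, at no extra cost, to a tree that is 26-thin on a given laminar family. We give a shorter proof that uses only textbook facts about matroids and linear programming. It improves the constant to 21.

## 1. Introduction

For a graph $G=(V,E)$ and $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$, and $E[S]$ the set of edges with both ends in $S$. Let $Q$ be the spanning tree polytope, and write $x(F)=\sum_{e\in F}x_e$.

**Theorem.** *There is a deterministic polynomial-time algorithm that, given a connected graph $G=(V,E)$, a laminar family $\mathcal L\subseteq 2^V$, a point $x\in Q$ and costs $c\in\mathbb R^E$, finds a spanning tree $T$ with*
$$c(T)\le c^\top x\qquad\text{and}\qquad |T\cap\delta(S)|\le 21\,x(\delta(S))\quad\text{for all }S\in\mathcal L .$$

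As usual, the running time refers to rational input.

### Previous results

The best previous result is this theorem with 26 in place of 21, due to Blauth and Zenklusen [BZ]. Theirs is the only earlier proof we know of.

Before that, exact cost had been achieved with additive violation 1 for degree bounds [SL], and with additive violation $O(\log|V|)$ for laminar families [BKKNP]. Constant thinness was known for chains [OZ], also with cost factor $1+\varepsilon$ [LS]. For laminar families, Klein and Olver [KO] obtained thinness $(2+\sqrt7)^2\approx21.58$ with cost factor $2+\sqrt7$, for nonnegative costs.

### What is new

We keep the plan of [BZ]. It turns costs into nonnegative prizes on a face of $Q$, finds a thin forest that collects most of the prize, and completes this forest using a thin tree in that face. We assume no result of [BZ] or [KO]. There are two main simplifications.

1. **One greedy operation does all the structural work.** We raise coordinates one at a time, up to a cap.
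   - Run in order of cost, this gives the face and the prizes explicitly (Lemma 1). It replaces the cut-constrained linear program of [BZ], its Lagrangian dual, and the construction of a matroid oracle for a minimal face.
   - Run upwards through $\mathcal L$, it gives weak alignment from a single submodular inequality (Lemma 2). This replaces the two auxiliary claims of [BZ] about sets that "can be made tight".

2. **The iterative rounding uses plain cardinality constraints** (Lemma 3). The proof in [BZ] uses coefficients in $\{0,1,2\}$, signed differences between parents and children, a specially chosen independent system of tight constraints, and further linear programs to find a constraint to drop. We count each edge once, drop constraints by comparing set sizes, and prove progress by counting the leaves of a forest. This also gives the better constant.

The remaining step (Lemma 4) is the pipage argument of [BZ]. We shorten it by replacing their auxiliary tree and sequential selection with a single deletion rule.

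## 2. Preliminaries

Delete all loops, and remove $\emptyset$ and $V$ from $\mathcal L$. We may assume $n=|V|\ge2$. For $z\in Q$ and $S\in\mathcal L$ we have $z(E)=n-1$ and $z(E[V\setminus S])\le n-|S|-1$. Hence
$$0\le |S|-1-z(E[S])\le z(\delta(S))-1. \tag{1}$$

For a matroid $M$ on $E$ with rank function $r$, let
$$P(M)=\{y\ge0:\ y(X)\le r(X)\text{ for all }X\subseteq E\}.$$
A set $X$ is *tight* for $y\in P(M)$ if $y(X)=r(X)$. If $E$ is tight, $y$ is a *fractional base*. The fractional bases are exactly the convex combinations of incidence vectors of bases. We use three standard facts [S].

- **(M1)** Tight sets are closed under union and intersection, and their incidence vectors are spanned by those of a chain of tight sets. If all $y_e>0$, this span has dimension at most $r(E)$, because the rank strictly increases along the chain.
- **(M2)** If $w$ dominates a fractional base, then every coordinatewise maximal vector of $\{y\in P(M):y\le w\}$ is a fractional base.
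- **(M3)** Let $\emptyset=C_0\subseteq\dots\subseteq C_m=E$. The fractional bases of $\bigoplus_i (M|C_i)/C_{i-1}$ are exactly the fractional bases of $M$ for which every $C_i$ is tight. We call this matroid *$M$ split along the chain*.

**Filling.** Suppose that $y\in P(M)$, that $y\le w$, and that $y$ vanishes outside $D\subseteq E$. To *fill $D$ with cap $w$*, go through the edges of $D$ and raise each coordinate as far as the conditions $y\in P(M)$ and $y\le w$ allow. Tight sets stay tight. Call the largest tight subset $C$ of $D$ after filling the *core*. Then
$$y_e=w_e\qquad\text{for all }e\in D\setminus C. \tag{2}$$
Indeed, if $e\in D$ and $y_e<w_e$, then $e$ lies in a tight set $X$. The set $X\cap D$ is also tight, since $y(X\cap D)=y(X)=r(X)\ge r(X\cap D)$. So $e\in C$.

If $D=E$ and $w$ dominates a fractional base, then the core is $E$, by (M2).

## 3. From costs to prizes

**Lemma 1.** *Let $\lambda\ge1$. We can find a matroid $M$ on $E$ whose bases are spanning trees, a fractional base $z\le\lambda x$ of $M$, and prizes $p\in\mathbb R^E_{\ge0}$ with the following property. Every base $T$ of $M$ with $p(T)\ge p^\top z/\lambda$ satisfies $c(T)\le c^\top x$.*

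*Proof.* Number the edges $e_1,\dots,e_m$ so that their costs satisfy $c_1\le\dots\le c_m$. Start with $z=0$ in the graphic matroid. For $i=1,\dots,m$, fill $\{e_1,\dots,e_i\}$ with cap $\lambda x$, and let $C_i$ be the core. This gives a chain $\emptyset=C_0\subseteq\dots\subseteq C_m=E$ of sets that are tight for the final $z$. Let $M$ be the graphic matroid split along this chain. By (M3), $z$ is a fractional base of $M$.

Put $\theta_e=c_i$ for $e\in C_i\setminus C_{i-1}$, and let $p=\theta-c$. Since $C_i\subseteq\{e_1,\dots,e_i\}$, we have $p\ge0$. If $p_{e_i}>0$, then $e_i\notin C_i$, so $z_{e_i}=\lambda x_{e_i}$ by (2). Hence $p^\top z=\lambda\,p^\top x$.

For every $v\in Q$, summation by parts gives
$$\theta^\top v=c_m(n-1)-\sum_{i=1}^{m-1}(c_{i+1}-c_i)\,v(C_i).$$
If $T$ is a base of $M$, then $|T\cap C_i|$ is the graphic rank of $C_i$, which is at least $x(C_i)$. So $\theta(T)\le\theta^\top x$. If also $p(T)\ge p^\top z/\lambda=p^\top x$, subtracting gives $c(T)\le c^\top x$. ∎

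From now on, $M$, $z$ and $p$ are those of Lemma 1 for $\lambda=21/20$, and $r$ is the rank function of $M$. Note that $z\in Q$.

## 4. A thin base

A *top map* assigns to each edge $e$ a set $\operatorname{top}(e)\in\mathcal L\cup\{V\}$ that contains both ends of $e$. A matroid *respects* the map if it is the direct sum of its restrictions to the classes of edges with equal top. For $S\in\mathcal L$, put
$$A_S=\{e:\ e\text{ has an end in }S\text{ and }\operatorname{top}(e)\not\subseteq S\}.$$
Then $\delta(S)\subseteq A_S$, so it suffices to find a base with few edges in each $A_S$.

The next lemma is a form of the weak alignment of [BZ], which builds on the alignment of [KO].

**Lemma 2.** *We can find a top map, a matroid $N$ that respects it and whose bases are bases of $M$, and a fractional base $y$ of $N$, such that*
$$y(A_S)\le 4z(\delta(S))-2\qquad\text{for all }S\in\mathcal L.$$

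*Proof.* List $\mathcal L\cup\{V\}$ as $S_1,\dots,S_q=V$ in order of nondecreasing size. Start with $y=0$ in $P(M)$ and $C_0=\emptyset$. For $i=1,\dots,q$:

- fill $C_{i-1}\cup E[S_i]$ with cap $2z$, and let $C_i$ be the core;
- reset $y$ to zero on $R_i=E[S_i]\setminus C_i$.

After step $i$, the vector $y$ vanishes outside $C_i$, and the sets $C_1\subseteq\dots\subseteq C_i$ are tight. Also $C_q=E$. Let $N$ be $M$ split along this chain, and put $\operatorname{top}(e)=S_i$ for $e\in C_i\setminus C_{i-1}$. Then $N$ respects this top map, and the final $y\le2z$ is a fractional base of $N$.

Fix $S=S_i\in\mathcal L$. Just before the reset in step $i$, the total value of $y$ is $r(C_i)+2z(R_i)$, by (2). Therefore
$$
\begin{aligned}
2z(R_i)&\le r(C_i\cup E[S])-r(C_i)\\
&\le r(E[S])-r(C_i\cap E[S])\\
&\le |S|-1-\bigl(z(E[S])-z(R_i)\bigr).
\end{aligned}
$$
The second line is submodularity. The third holds because independent sets of $M$ are forests and $z\in P(M)$. By (1), we get $z(R_i)\le z(\delta(S))-1$.

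An edge of $C_i\cap E[S]$ has top $S_j$ for some $j\le i$. As $S_j$ meets $S$, laminarity gives $S_j\subseteq S$. Hence $A_S\subseteq\delta(S)\cup R_i$, and
$$y(A_S)\le2z(\delta(S))+2z(R_i)\le4z(\delta(S))-2.\qquad∎$$

We round $y$ by iterative relaxation. Rule 2 below is as in [BZ], and rules 3 and 4 are modelled on [KO].

**Lemma 3.** *Let $N$ be a matroid on a set $F\subseteq E$ that respects a top map, with the sets $A_S$ taken inside $F$. Let $\mathcal K\subseteq\mathcal L$, and let $k_S$ for $S\in\mathcal K$ be integers such that the polytope*
$$\{y:\ y\text{ is a fractional base of }N,\ \ 2y(A_S)\le k_S\text{ for all }S\in\mathcal K\}$$
*is nonempty. Then we can find a base $B$ of $N$ with $|B\cap A_S|\le2k_S+2$ for all $S\in\mathcal K$.*

*Proof.* We use induction on $|F|+|\mathcal K|$. If $F=\emptyset$, take $B=\emptyset$. Otherwise compute a vertex $y$ of the polytope, apply one of the following rules, and recurse. Minors of $N$ still respect the top map.

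1. *If $y_e=0$, delete $e$.*
2. *If $y_e\ge\frac12$, put $e$ into $B$, contract it, and lower $k_S$ by 1 whenever $e\in A_S$.* Every base of $N$ contains a base of $N/e$. So $y$ restricted to $F-e$ dominates a fractional base of $N/e$, and the new polytope is nonempty. If $e\in A_S$, induction gives $|B\cap A_S|\le 1+2(k_S-1)+2\le 2k_S+2$.
3. *If $|A_S|\le2k_S+2$, remove $S$ from $\mathcal K$.* Its bound holds for every $B$.
4. *If $|A_S\setminus A_{S'}|\le2(k_S-k_{S'})$ for distinct $S,S'\in\mathcal K$, remove $S$ from $\mathcal K$.* Its bound follows from the bound for $S'$.

It remains to show that some rule applies. Suppose none does. Let $\rho=y(F)$ be the rank of $N$, and let $\mathcal T=\{S\in\mathcal K:2y(A_S)=k_S\}$. Since $y$ is a vertex with no zero coordinate, (M1) gives $|F|\le\rho+|\mathcal T|$. Put $a_e=1-2y_e>0$. Then
$$0<a(F)=|F|-2\rho\le|\mathcal T|-\rho. \tag{3}$$

In particular $\mathcal T$ is nonempty. View it as a forest under inclusion. Let $n_0$, $n_1$ and $n_2$ count its members with no child, one child and at least two children, so that $n_2<n_0$. Each end of each edge $e\in F$ pays $a_e$ to the smallest member of $\mathcal T$ containing that end, if there is one. Consider a set $S\in\mathcal T$ with at most one child.

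- **$S$ has no child.** As rule 3 fails, $|A_S|\ge2k_S+3$. So $A_S\neq\emptyset$, and the integer $k_S=2y(A_S)$ is at least 1. Thus $S$ receives at least $a(A_S)=|A_S|-k_S\ge4$.

- **$S$ has one child $S'$, and $A_{S'}\subseteq A_S$.** Let $X=A_S\setminus A_{S'}$ and $d=k_S-k_{S'}=2y(X)$. As rule 4 fails, $|X|\ge2d+1$. So $X\ne\emptyset$ and $d\ge1$. Every edge of $X$ has an end in $S\setminus S'$, since an edge of $A_S$ with an end in $S'$ lies in $A_{S'}$. Thus $S$ receives at least $a(X)=|X|-d\ge2$.

- **$S$ has one child $S'$, and some edge $e$ lies in $A_{S'}\setminus A_S$.** Then $S'\subsetneq\operatorname{top}(e)\subseteq S$ by laminarity. So $S$ is the smallest member of $\mathcal T$ containing $\operatorname{top}(e)$, and is determined by this top. Each nonempty class of edges with equal top is a direct summand of $N$, so its $y$-value is a positive integer. Hence at most $\rho$ tops occur, and at most $\rho$ sets $S$ are of this kind.

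Adding up the payments gives
$$2a(F)\ge4n_0+2(n_1-\rho)>2(n_0+n_1+n_2-\rho)=2(|\mathcal T|-\rho),$$
which contradicts (3). ∎

Apply Lemma 3 to the output of Lemma 2, with $\mathcal K=\mathcal L$ and $k_S=\lceil2y(A_S)\rceil\le8z(\delta(S))-3$. We obtain a base $B$ of $M$ with
$$|B\cap\delta(S)|\le16z(\delta(S))-4\qquad\text{for all }S\in\mathcal L. \tag{4}$$

## 5. A thin forest with most of the prize

We use pipage rounding [AS, HO] in the following form. For completeness we include a proof, by the base-merging procedure of [CVZ10].

**Pipage rounding.** *Let $\Phi$ be a multilinear polynomial on $\mathbb R^E$ that can be evaluated in polynomial time, and whose monomials of degree at least two have nonpositive coefficients. Then we can find a base $J$ of $M$ with $\Phi(\chi^J)\ge\Phi(z)$.*

*Proof.* Write $z$ as a convex combination of at most $|E|+1$ bases. Take two distinct bases $J_1,J_2$ in it. By symmetric exchange, there are $e\in J_1\setminus J_2$ and $f\in J_2\setminus J_1$ such that $J_1-e+f$ and $J_2-f+e$ are bases. Substituting the first for $J_1$, or the second for $J_2$, moves the current point in opposite directions parallel to $\chi^f-\chi^e$.

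On $[0,1]^E$, the second derivative of $\Phi$ in this direction is $-2\,\partial_e\partial_f\Phi\ge0$. By convexity, one of the two substitutions does not decrease $\Phi$. Make that substitution, which reduces $|J_1\setminus J_2|$. Repeat until $J_1=J_2$, merge the two terms, and continue until one base remains. ∎

The edge order and the grouping of cuts by value in the next proof go back to the contention resolution scheme for paths in a tree [CVZ14]. Their combination with pipage rounding is from [BZ].

**Lemma 4.** *We can find an independent set $I$ of $M$ with $p(I)\ge\frac{35}{36}\,p^\top z$ and*
$$|I\cap\delta(S)|\le4z(\delta(S))+4\qquad\text{for all }S\in\mathcal L.$$

*Proof.* Let $h(e)$ be the smallest member of $\mathcal L\cup\{V\}$ containing both ends of $e$. Order the edges by nonincreasing $|h(e)|$. Define the *level* of $S\in\mathcal L$ to be $\lfloor z(\delta(S))\rfloor+1$. By (1) and $z(E)=n-1$, it lies in $\{2,\dots,n\}$.

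Fix an edge $e$, an end $u$ of $e$, and $\ell\in\{2,\dots,n\}$. Consider the sets $S\in\mathcal L$ of level $\ell$ that contain $u$ but not the other end of $e$. Let $W(e,u,\ell)$ consist of the edges that precede $e$ and lie in $\delta(S)$ for at least one such $S$. We claim that
$$z(W(e,u,\ell))\le\ell. \tag{5}$$
This is trivial if there is no such set. Otherwise these sets form a chain, and the largest one, $S^*$, satisfies $S^*\subsetneq h(e)$. Each $f\in W(e,u,\ell)$ has an end in $S^*$. It cannot have both ends there, because $|h(f)|\ge|h(e)|>|S^*|$. So $W(e,u,\ell)\subseteq\delta(S^*)$, which proves (5).

Define
$$\Phi(v)=\sum_{e\in E}p_ev_e\Bigl(1-\sum_{u\in e}\sum_{\ell=2}^n3^{-4\ell}\prod_{f\in W(e,u,\ell)}(1+2v_f)\Bigr).$$
Since $p\ge0$ and $e\notin W(e,u,\ell)$, pipage rounding applies to $\Phi$. At $v=z$, each product is at most $\exp(2\ell)\le9^\ell$ by (5). So we obtain a base $J$ with
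$$\Phi(\chi^J)\ge\Phi(z)\ge\Bigl(1-2\sum_{\ell\ge2}9^{-\ell}\Bigr)p^\top z=\tfrac{35}{36}\,p^\top z.$$

Let $I$ consist of the edges $e\in J$ such that $|J\cap W(e,u,\ell)|<4\ell$ for both ends $u$ and all $\ell$. At $v=\chi^J$, each product equals $3^{|J\cap W(e,u,\ell)|}$. So the term of $e$ in $\Phi(\chi^J)$ is at most $p_e$ if $e\in I$, and at most $0$ otherwise. Hence $p(I)\ge\Phi(\chi^J)$.

Finally, let $S\in\mathcal L$ have level $\ell$, and suppose $I\cap\delta(S)\neq\emptyset$. Let $e$ be the last edge of $I\cap\delta(S)$, and let $u$ be its end in $S$. All other edges of $I\cap\delta(S)$ lie in $J\cap W(e,u,\ell)$. Since $e\in I$, we get $|I\cap\delta(S)|\le4\ell\le4z(\delta(S))+4$. ∎

## 6. Proof of the theorem

Extend the independent set $I$ of Lemma 4 to a base $T$ of $M$, using edges of the base $B$ from (4). Since $p\ge0$,
$$p(T)\ge p(I)\ge\tfrac{35}{36}\,p^\top z\ge\tfrac{20}{21}\,p^\top z.$$
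By Lemma 1, $T$ is a spanning tree with $c(T)\le c^\top x$. For every $S\in\mathcal L$,
$$|T\cap\delta(S)|\le\bigl(4z(\delta(S))+4\bigr)+\bigl(16z(\delta(S))-4\bigr)=20\,z(\delta(S))\le21\,x(\delta(S)).$$

**Running time.** We have $|\mathcal L|<2n$. Every matroid above is an explicit direct sum of minors of the graphic matroid, so its rank function is easy to evaluate.

In a filling step, the rank constraints allow $y_e$ to rise by $\min\{r(X)-y(X):e\in X\}$. This is a submodular minimization. After filling, the core consists of the edges of $D$ for which this minimum is zero. All values produced lie in $[0,1]$ and are integer combinations of $1$ and the caps, so they have polynomial encoding length.

Lemma 3 computes at most $|E|+|\mathcal L|$ vertices of polytopes that have polynomial-time separation. Pipage rounding needs one decomposition into bases and $O(|E|^2)$ evaluations of $\Phi$. All these operations take deterministic polynomial time [GLS, S]. ∎
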